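\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}^2}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{C(6) groups do not coarsely contain $F_2\times F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $F_2\times F_2$ has no quasi-isometric embedding, coarse embedding or regular map into any C(6) small-cancellation group. The same holds for every product of two groups of exponential growth and, when the C(6) presentation is finite, for the lamplighter group.
\end{abstract}
\maketitle

\section{Introduction}

This paper establishes the following large-scale obstruction.

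\begin{main}
Let $G$ be a group with a C(6) presentation.
\begin{enumerate}
\item If $H_1,H_2$ are finitely generated groups of exponential growth, there is no regular map $H_1\times H_2\to G$. In particular, $F_2\times F_2$ does not embed in $G$ coarsely or quasi-isometrically.
\item If the presentation is finite, there is no regular map $\Z_2\wr\Z\to G$.
\end{enumerate}
\end{main}

A map $f$ from the vertices of a graph to a group is \emph{regular} if its fibres have bounded cardinality and $f(x)^{-1}f(y)$ takes finitely many values on adjacent pairs $x,y$; see \cite{BST12}. Finitely generated groups are regarded as Cayley graphs. Injective homomorphisms, quasi-isometric embeddings and coarse embeddings are all regular.

Bigdely and Wise proved that a C(6) group has no subgroup $F_2\times F_2$ \cite{BW13}. Their proof uses compact complexes representing subgroups, which are unavailable for a map with no equivariance. Coarse obstructions have since been found for other targets. These include hyperbolic groups \cite{HuS17} and their products with nilpotent groups \cite{HMT22}. Hagen and Sisto treat coarse embeddings of products of trees in hierarchically hyperbolic spaces \cite{HaS26}. Genevois shows that a cocompact special group in which the lamplighter group embeds quasi-isometrically has a subgroup $F_2\times F_2$ \cite{Gen26}; see also \cite{BBP26}. These results do not cover general C(6) groups, for which even the quasi-isometric case of the Main Theorem appears to be new.

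The theorem separates C(6) from the neighbouring curvature conditions. The group $F_2\times F_2$ is C(4)-T(4), and it is systolic \cite{EP13}. It is remarked in \cite{BW13} that C(3)-T(6) groups have no subgroup $F_2\times F_2$. Here the coarse statement fails, since thick $\widetilde A_2$ buildings are C(3)-T(6) complexes that contain bi-Lipschitz products of two $3$-regular trees \cite{BN24}. Both factors in (1) must be large, as $F_2\times\Z$ occurs in C(6) groups \cite{BW13}. We also exclude $BS(1,2)$, Sol lattices and $\widetilde A_2$ lattices from all C(6) groups (Corollary~\ref{cor:more}). We do not know whether finiteness can be dropped from (2).

The paper is arranged as follows. Section~\ref{sec:sc} recalls the nerve of a C(6) complex. Section~\ref{sec:flat} studies patches of honeycomb and shows that they cannot branch independently along two crossing lines. Section~\ref{sec:web} extracts from a regular map a family of geodesics that branches in both directions. Section~\ref{sec:limit} attaches a patch to each geodesic and passes to a homogeneous limit. Section~\ref{sec:main} finds two crossing branch lines in this limit and deduces the theorem.

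\section{Small-cancellation theory}\label{sec:sc}

\begin{defn}[Piece and C(6)]
Relators are cyclically reduced and are taken together with their inverses and cyclic permutations. A \emph{piece} is a nontrivial common prefix of two distinct relators. A presentation is \emph{C(6)} if no relator is a concatenation of fewer than six pieces \cite{LS77}.
\end{defn}

Identifying all $0$-cells of a C(6) complex shows that its fundamental group is a free factor of a group with a C(6) presentation. So our results apply to these groups too.

\begin{conv}
Until Lemma~\ref{lem:lift} we fix a finite C(6) presentation. Let $X$ be its Cayley complex, with $2$-cells identified when they have the same boundary cycle. A \emph{cell} is a closed $2$-cell of $X$. We assume that every $1$-cell lies in a cell. To arrange this, for each generator $s$ occurring in no relator, add a generator $s'$ and the relator $ss'$. Chains have coefficients in $\Z_2$.
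\end{conv}

\begin{defn}[Nerve, interval and layer]
Let $W$ be the nerve of the cover of $X$ by cells, and let $d$ be the metric of its $1$-skeleton, which has bounded degree. We identify vertices of $W$ with cells. The \emph{interval} $I(p,q)$ consists of the vertices on geodesics from $p$ to $q$. Its $t$-th \emph{layer} consists of those at distance $t$ from $p$.
\end{defn}

The next theorem collects the known results that we use. For the first paragraph see \cite{Wis03}, \cite[\S6--7]{OP18} or the summary in \cite{Dud26}. Properties (S1)--(S3) hold in every systolic complex \cite[\S1, \S4, \S7]{JS06}; see also \cite[\S2]{OP09}.

\begin{thm}\label{thm:known}
Cells are embedded. The intersection of two distinct cells is empty, a point, or an arc that is a piece. Pairwise intersecting cells have nonempty connected intersection (the Helly property). The complex $W$ is systolic, and consequently:
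\begin{enumerate}
\item[(S1)] $W$ is flag and has no induced cycle of length $4$ or $5$.
\item[(S2)] $W$ is contractible. Balls are contractible and geodesically convex.
\item[(S3)] If all vertices of a simplex are at distance $t\geq1$ from a vertex $v$, then their common neighbours at distance $t-1$ from $v$ span a nonempty simplex.
\end{enumerate}
\end{thm}

What distinguishes $W$ from a general systolic complex is the following restatement of C(6):
\begin{equation}\tag{$*$}\label{five}
\text{The circle $\partial u$ is not covered by five or fewer cells other than $u$.}
\end{equation}

\begin{defn}[Straight path]
A path in $W$ is \emph{straight} if, for any three consecutive vertices $w,u,w'$, we have $d(w,w')=2$ and $u$ is the only common neighbour of $w$ and $w'$.
\end{defn}

\begin{lem}\label{lem:straight}
If $w,u,w'$ is straight and $d(v,w)<d(v,u)$, then $d(v,u)<d(v,w')$. In particular, straight paths are geodesics.
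\end{lem}
\begin{proof}
If $d(v,w')<d(v,u)$, then $d(w,w')\leq1$ by (S3). If $d(v,w')=d(v,u)$, then $u$ and $w'$ have a common neighbour closer to $v$. By (S3) it is a second common neighbour of $w$ and $w'$.
\end{proof}

\begin{lem}\label{lem:layer}
Any three vertices in a layer of $I(p,q)$ can be named $x,y,z$ so that $d(x,y)+d(y,z)\leq d(x,z)+1$.
\end{lem}
\begin{proof}
Let $L$ be a layer other than $\{p\}$ and $\{q\}$. It is convex, being an intersection of two balls. Let $u\in L$. By (S3), the neighbours of $u$ closer to $p$ meet $\partial u$ in arcs with a common point. The union $P$ of these arcs is therefore connected and covered by two of them. Define $Q$ likewise using $q$. Then $P\cap Q=\varnothing$, and we call the two components of $\partial u-(P\cup Q)$ \emph{gaps}.

By (S3) and the Helly property, each neighbour of $u$ in $L$ meets both $P$ and $Q$, and so contains a gap. If two such neighbours contain different gaps and are equal or adjacent, their union contains $P$ or $Q$, contradicting \eqref{five}. Hence the neighbours of $u$ in $L$ form at most two cliques, with no edge between them. It follows that a path $w,u,w'$ in $L$ with $d(w,w')=2$ is straight. Indeed, another common neighbour would lie in $L$, be adjacent to $u$ by (S1), and belong to both cliques.

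Suppose a maximal clique of $L$ has three vertices $u_1,u_2,u_3$ with respective neighbours $w_1,w_2,w_3$ in $L$ outside the clique. For $i\neq j$ the path $w_i,u_i,u_j,w_j$ is straight, hence geodesic. In the preceding layer, choose a common neighbour $l$ of $u_1,u_2,u_3$, and a common neighbour $l_i$ of $u_i,w_i$. Convexity of $L$ gives $d(l_i,l_j)\geq2$, while (S3) gives $d(l,l_i)\leq1$. Thus $l$ has three pairwise nonadjacent neighbours in its layer, which we have shown to be impossible.

So each vertex of $L$ lies in at most two maximal cliques, and each maximal clique has at most two vertices shared with others. The cliques cannot form a cycle, as the shared vertices would form a closed straight path. They therefore form a chain, with consecutive cliques sharing one vertex. Order $x,y,z$ along this chain.
\end{proof}

\section{Flat maps}\label{sec:flat}

In this section we describe patches of honeycomb in terms of $W$, and prove that they cannot branch independently in two directions.

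\begin{defn}[Wheel and side]
A \emph{wheel} is a cell $u$, its \emph{centre}, together with an induced cycle $u_1,\dots,u_6$ of neighbours, its \emph{rim}. The arcs $u\cap u_i$ are the \emph{sides} of $u$.
\end{defn}

\begin{lem}\label{lem:wheel}
Let $u$ be the centre of a wheel.
\begin{enumerate}
\item The sides cover $\partial u$, and no cell other than $u$ contains two consecutive sides.
\item The path $u_1,u,u_4$ is straight.
\item There is no simplicial $2$-cycle in $W$ whose triangles at $u$ are exactly the six triangles of the wheel.
\end{enumerate}
\end{lem}
\begin{proof}
Two sides meet exactly when they are consecutive. Intervals in a line cannot intersect in this pattern, so the sides cover $\partial u$. Now (1) follows from \eqref{five}.

Each component of $\partial u-(u_1\cup u_4)$ is covered by two sides. A second common neighbour of $u_1,u_4$ is adjacent to $u$ by (S1), and so contains one of these two components by the Helly property. This contradicts \eqref{five} and proves (2).

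A cycle as in (3) bounds a $3$-chain by (S2). Taking links at $u$ shows that the rim is null-homologous in the link of $u$. But the link is the nerve of the cover of $\partial u$ by the sets $u\cap w$, whose nonempty intersections are contractible, and the rim is the nerve of a subcover. By the nerve theorem the inclusion of the rim is a homotopy equivalence, a contradiction.
\end{proof}

Let $\Lambda\subset\E$ be the triangular lattice, and let $|\cdot|$ be the hexagonal norm that extends its graph metric. A \emph{lattice line} is any line parallel to an edge of $\Lambda$. For $x,y\in\E$ put
\[[x,y]=\{z:|x-z|+|z-y|=|x-y|\}.\]
This is a possibly degenerate parallelogram bounded by lattice lines, with angle $\frac\pi3$ at $x$ and $y$. It varies continuously with $x$ and $y$.

\begin{defn}[Flat map]
A point of $V\subset\Lambda$ is \emph{interior} if its six neighbours lie in $V$, and is \emph{deep} if moreover they are interior. A map $\phi:V\to W$ is \emph{flat} if it preserves adjacency and sends each interior point and its neighbours to a wheel.
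\end{defn}

The images of three pairwise adjacent interior points meet in a single point, which we call a \emph{corner} (compare \cite[\S3]{Dud26}). For suppose they meet in a nontrivial arc $J$. No side of a wheel contains another, so any two of the three pairwise intersections extend beyond opposite ends of $J$, each beyond one end only. This is impossible, as $J$ has only two ends. Thus for deep $x$, the circle $\partial\phi(x)$ is the concatenation of six nontrivial sides.

\begin{lem}\label{lem:isom}
If $\phi$ is flat and all lattice points of $[x,y]$ are interior, then $d(\phi x,\phi y)=|x-y|$.
\end{lem}
\begin{proof}
Write $y=x+ie_1+je_2$, where $i,j\geq0$ and $e_1,e_2$ are unit lattice vectors at angle $\frac\pi3$. Lattice segments in $[x,y]$ map to straight paths, so we may assume $i,j\geq1$. The images of $x,x+e_1,x+e_2,x+e_1+e_2$ are at distances $0,1,1,2$ from $\phi x$. Apply Lemma~\ref{lem:straight} in the direction $e_1$, and then in the direction $e_2$.
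\end{proof}

\begin{lem}\label{lem:rigid}
Let $\phi$ be flat, let $x$ be deep, and let $a,b,c$ be the images of three consecutive neighbours of $x$. Any wheel with $a,b,c$ consecutive on its rim has centre $\phi(x)$.
\end{lem}
\begin{proof}
Put $u=\phi(x)$ and suppose the centre is $u'\neq u$. By (S1), $u'$ is adjacent to $u$. By the Helly property it contains the corners $u\cap a\cap b$ and $u\cap b\cap c$, and hence the side $u\cap b$. Lemma~\ref{lem:wheel}(1), applied to $b$ and $u$, shows that $u'$ contains neither $a\cap b$ nor $a\cap u$. The arc $u'\cap a$ contains the corner between these two sides of $a$, so it lies in $b\cup u$. Likewise $u'\cap c\subset b\cup u$. Thus $\partial u'$ is covered by $u$, $b$ and the three rim cells other than $a,b,c$, contradicting \eqref{five}.
\end{proof}

The next two lemmas are versions of familiar facts about systolic complexes; see \cite{Che00,Els09,OP09}. Give $\Lambda$ coordinates $(t,y)$ with $t\in\Z$ and $y\in\frac t2+\Z$, so that the edge vectors are $(0,\pm1)$ and $(\pm1,\pm\frac12)$.

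\begin{defn}[Lens]
A \emph{lens} is a set $\{(t,y)\in\Lambda:0\leq t\leq\ell,\ g(t)\leq y\leq g'(t)\}$, where $g\leq g'$ have increments $\pm\frac12$, vanish at $0$, and agree at $\ell$. Its $t$-th column has \emph{width} $g'(t)-g(t)$.
\end{defn}

\begin{lem}\label{lem:lens}
Any two geodesics from $p$ to $q$ are the images of the lower and upper boundary paths of a lens under a flat map $\psi$. This map sends the $t$-th column to the $t$-th layer of $I(p,q)$, and
\[\tfrac13|x-y|\leq d(\psi x,\psi y)\leq3|x-y|.\]
\end{lem}
\begin{proof}
To construct $\psi$ we may assume that the geodesics meet only at their ends. Take a minimal area disc diagram between them, and let $\angle$ denote the number of triangles at a vertex. By (S1) and minimality, an internal vertex has $\angle\geq6$, and is the centre of a wheel if equality holds. Along each geodesic, away from its ends, we have $\angle\geq2$, and between two vertices with $\angle=2$ there is one with $\angle\geq4$. Otherwise there would be a shortcut. In the Gauss--Bonnet formula
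\[\sum_{\text{internal}}(6-\angle)+\sum_{\text{boundary}}(3-\angle)=6,\]
each end thus contributes at most $2$ and each open geodesic at most $1$. So equality holds throughout. Internal vertices have $\angle=6$, the ends have $\angle=1$, and the nonzero terms along each geodesic are $1,-1,\dots,1$. The diagram therefore develops in $\E$, with both geodesics having steps $(1,\pm\frac12)$. Its boundary has winding number at most one about each point, so it develops bijectively onto a lens.

Every point of a lens lies on a path from end to end that meets each column once, so columns map to layers. They map to straight paths, hence isometrically. If the columns of $x$ and $y$ are $m$ apart, then $m\leq|x-y|$ and $m\leq d(\psi x,\psi y)$. Moving $y$ to the column of $x$ in $m$ steps gives both inequalities.
\end{proof}

\begin{lem}\label{lem:triangle}
Let $v,p,q$ be vertices, call $d(v,\cdot)$ the height, and put $h=d(v,I(p,q))$. There is a geodesic $\sigma$ from $p$ to $q$ that descends strictly to height $h$, stays there for $s\geq0$ steps, and then ascends strictly. There is a flat map on an equilateral lattice triangle of side $s$ that sends the base to the level part of $\sigma$, and the $i$-th row from the base to height $h-i$. In particular,
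\[d(v,I(p,q))\leq d(p,v)+d(v,q)-d(p,q).\]
\end{lem}
\begin{proof}
Among geodesics that reach height $h$, choose $\sigma$ with least total height. By convexity of balls, its heights weakly decrease and then weakly increase. If three consecutive vertices had heights $m,m,m-1$, in either order of travel, (S3) would let us lower the middle one. So $\sigma$ has the stated shape.

Call a path $u_0,u_1,\dots$ of constant height \emph{taut} if $u_{i-1}$ and $u_{i+1}$ are always at distance $2$ and have no lower common neighbour. The level part of $\sigma$ is taut. Given a taut path, choose a lower common neighbour $u_i'$ of $u_i$ and $u_{i+1}$. Then $u'_{i-1}$ is not adjacent to $u_{i+1}$, and $u'_{i+1}$ is not adjacent to $u_i$. So consecutive $u'_i$ are distinct, and they are adjacent by (S3). The new path is taut, for otherwise $u'_{i-1},u_i,u_{i+1},u'_{i+1}$ would lie in an induced $4$- or $5$-cycle. Iterating produces the triangle, and tautness of the rows shows that the map is flat. Finally, $s\leq h$ and $d(p,v)+d(v,q)-d(p,q)=2h-s$.
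\end{proof}

\begin{lem}\label{lem:convex}
Let $\phi$ be flat and let all lattice points of $[x,y]$ be deep. If $d(\phi x,v)+d(v,\phi y)\leq|x-y|+e$, then $v$ is within $e+1$ of $\phi(\Lambda\cap[x,y])$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:isom} and~\ref{lem:triangle}, $v$ is within $e$ of a geodesic $\gamma$ from $\phi x$ to $\phi y$. Choose a lattice geodesic $\beta$ from $x$ to $y$, and a flat map on a lens with lower path $\gamma$ and upper path $\phi\beta$, so that the lens is as small as possible. It suffices to show that all widths are at most $1$.

Suppose not. At the first column of greatest width, the upper path has just stepped up. The width cannot decrease until that path steps down. So it has a peak in a column of width at least $2$. The three upper vertices at this peak are consecutive on the rim of the wheel centred just below it. Thus $\phi\beta$ is not straight there, and $\beta$ runs along two sides of a rhombus. By Lemma~\ref{lem:rigid}, $\phi$ sends the fourth vertex of the rhombus to the centre of that wheel. Pushing $\beta$ across the rhombus and deleting the peak gives a smaller lens, a contradiction.
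\end{proof}

The following is a local form of Duda's result that flats in $W$ at finite Hausdorff distance coincide \cite{Dud26}.

\begin{lem}\label{lem:stable}
Let $e\geq0$ be an integer, and let $P\subset\Lambda$ be a parallelogram whose sides lie on lattice lines and have length greater than $2e$. Suppose $\phi,\phi'$ are flat on the $10(e+1)$-neighbourhood of $P$ and satisfy $d(\phi x,\phi'x)\leq e$ there. Then for some $\tau\in\Lambda$ with $|\tau|\leq e$ we have $\phi(x)=\phi'(x+\tau)$ on $P$.
\end{lem}
\begin{proof}
Let $x\in P$. Both maps are isometric on the ball $B$ of radius $5(e+1)$ about $x$. Join the two images of each vertex of $\partial B$ by a geodesic. This creates loops of length at most $2e+2$, which by (S2) bound chains within $e+1$ of $\phi(\partial B)$. Together with the two images of $B$, these chains form a $2$-cycle. By Lemma~\ref{lem:wheel}(3), $\phi(x)=\phi'(x')$ for some $x'\in B$. This $x'$ is unique, and $|x-x'|\leq e$.

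The map $x\mapsto x'$ is isometric on each union of two adjacent triangles, so it is the restriction of an isometry of $\Lambda$. The sides of $P$ are longer than $2e$, so its linear part fixes both of their directions. It is therefore a translation.
\end{proof}

We come to the local obstruction. It rests on the fact that bands of cells attached along a common line are staggered, which also underlies the main lemma of \cite{BW13}. In the next statement, $(x,y)$ are coordinates with respect to any two nonparallel unit vectors of $\Lambda$.

\begin{mlem}\label{lem:cross}
Let $e\geq0$ and $N\geq100(e+1)$ be integers. There are no flat maps $\phi_{ij}$, $i,j\in\{1,2\}$, on the box $\{-20N,\dots,20N\}^2$ such that:
\begin{enumerate}
\item $d(\phi_{1j},\phi_{2j})\leq e$ where $x\leq0$, and $d(\phi_{i1},\phi_{i2})\leq e$ where $y\leq0$;
\item $d(\phi_{11},\phi_{21})>e$ at $(N,0)$, and $d(\phi_{11},\phi_{12})>e$ at $(0,N)$.
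\end{enumerate}
\end{mlem}
\begin{proof}
Suppose such maps exist. We first make them agree exactly. Precompose $\phi_{21},\phi_{12},\phi_{22}$ with translations of length at most $e,e,2e$ so that, for $|x|,|y|\leq10N$, we have $\phi_{1j}=\phi_{2j}$ where $x\leq-N$, and $\phi_{i1}=\phi_{i2}$ where $y\leq-N$. Lemma~\ref{lem:stable} gives three of these four equalities, and gives the fourth up to a translation of length at most $4e$. That translation is trivial because all four maps agree at $(-2N,-2N)$. The pairs of cells in (2) remain distinct.

If $\phi_{1j}$ and $\phi_{2j}$ agree on column $x$ for $|y|\leq m$, then by Lemma~\ref{lem:rigid} they agree everywhere or nowhere on column $x+1$ for $|y|\leq m-1$. The alternative can be read off at $y=-2N$, so it is independent of $j$. By (2), agreement fails at or before column $N$. The same applies to rows. After moving the origin, we therefore have the following for $|x|,|y|\leq7N$. The cell $\phi_{ij}(x,y)$ is independent of $i$ when $x\leq0$ and of $j$ when $y\leq0$, while
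\[\phi_{1j}(1,y)\neq\phi_{2j}(1,y),\qquad\phi_{i1}(x,1)\neq\phi_{i2}(x,1).\]

Fix $j$. The two sides of $\phi_{ij}(0,y)$ that face column $1$ form an arc $L_y$. It is independent of $i$, because the other four sides are. Orient these arcs so that $L_y$ ends where $L_{y+1}$ begins, and let $s_i(y)$ be the corner of $\phi_{ij}$ inside $L_y$. The path from $s_i(y)$ to $s_i(y+1)$ consists of two consecutive sides of a cell in column $1$. By Lemma~\ref{lem:wheel}(1), neither of the paths for $i=1,2$ contains the other. Hence $s_1(y)\neq s_2(y)$, and their order on $L_y$ is independent of $y$. Taking $y=-2$ shows that it is also independent of $j$. Arguing likewise for rows, and renaming the values of $i$ and $j$ if necessary, we obtain:
\begin{enumerate}
\item[(a)] When $i$ changes from $1$ to $2$, the lower of the two sides of $\phi_{ij}(0,y)$ facing column $1$ grows strictly, at the expense of the upper one.
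\item[(b)] When $j$ changes from $1$ to $2$, the left of the two sides of $\phi_{ij}(x,0)$ facing row $1$ grows strictly, at the expense of the right one.
\end{enumerate}

Case 1: $(1,0)$ and $(0,1)$ are adjacent. Put $P_{ij}=\phi_{ij}(1,0)\cap\phi_{ij}(0,1)$. This is a lower side in (a) and a left side in (b), and all four arcs begin at the same point of $\phi_{11}(0,0)$. Thus $P_{12}$ and $P_{21}$ are initial subarcs of $P_{22}$ that strictly contain $P_{11}$, and so does their intersection. But $P_{12}\subset\phi_{11}(1,0)$ and $P_{21}\subset\phi_{11}(0,1)$, so $P_{12}\cap P_{21}\subset P_{11}$, a contradiction.

Case 2: $(0,0)$ and $(1,1)$ are adjacent. Put $u_{ij}=\phi_{ij}(1,1)$ and $P_{ij}=u_{ij}\cap\phi_{11}(0,0)$. Now $P_{ij}$ is an upper side in (a) and a right side in (b). So $P_{21}$ and $P_{12}$ are subarcs of $P_{11}$ containing its opposite ends. Both contain $P_{22}$, so they cover $P_{11}$. Moreover, $u_{11}\cap\phi_{11}(0,1)$ is a lower side and so lies in $u_{21}$, while $u_{11}\cap\phi_{11}(1,0)$ is a left side and so lies in $u_{12}$. Thus the two cells $u_{12},u_{21}\neq u_{11}$ cover three sides of $u_{11}$, contradicting \eqref{five}.
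\end{proof}

\section{Webs}\label{sec:web}

In this section we isolate what the domains in the Main Theorem have in common. We write $[N]=\{1,\dots,N\}$.

\begin{defn}[Web]
A \emph{web} of height $K$ over an alphabet $\Sigma$ is a family of vertices $w_{\xi\eta}(i)$ in a graph, for $\xi,\eta\in\Sigma^K$ and $0\leq i\leq K$, such that $w_{\xi\eta}(i)$ depends only on $i$ and the \emph{visible letters} $\xi_1,\dots,\xi_i,\eta_{i+1},\dots,\eta_K$. It is \emph{faithful} if, for each $i$, this vertex determines the visible letters. Its \emph{step} is the greatest distance from $w_{\xi\eta}(i-1)$ to $w_{\xi\eta}(i)$.

A connected graph is \emph{doubly branching} if there is $C$ such that, for each $K$ and all large $r$, it contains a faithful web of height $K$ and step at most $Cr$ over $2^r$ letters.
\end{defn}

\begin{lem}\label{lem:examples}
The Cayley graph of $\Z_2\wr\Z$ is doubly branching. If $H_1,H_2$ have exponential growth, their Cayley graphs contain trees $T_1,T_2$ such that the graph $T_1\times T_2$ is doubly branching.
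\end{lem}
\begin{proof}
For $\Z_2\wr\Z$ take $\Sigma=\{0,1\}^r$. Let $w_{\xi\eta}(i)$ have the lamplighter at $ir$, with the lamps $1,\dots,Kr$ spelling the visible letters and all other lamps off.

Let $H$ have exponential growth, and let $T$ be its tree of shortlex geodesics. The sphere sizes $s(m)$ are submultiplicative, so $s(m)=2^{hm+o(m)}$ for some $h>0$. Put $m=\lceil2/h\rceil r$. The vertices of $T$ at depths $0,m,\dots,Km$ form a rooted tree in which each vertex has at most $s(m)$ children. If this tree has no complete $2^r$-ary subtree of height $K$, then by induction on $K$ it has at most $K2^rs(m)^{K-1}$ vertices at the last level. Since $hm\geq2r$, this is less than $s(Km)$ for large $r$. So such subtrees exist for both $H_1$ and $H_2$. Let $w_{\xi\eta}(i)$ be the pair of vertices with addresses $\xi_1\cdots\xi_i$ and $\eta_K\cdots\eta_{i+1}$.
\end{proof}

The next proof combines the counting argument used in \cite{HuS17,HaS26} with a pigeonhole argument on scales, as in \cite{Mat99}.

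\begin{lem}\label{lem:web}
Let $f$ be a Lipschitz map, with fibres of bounded cardinality, from a doubly branching graph to $W$. There is $\mu>0$ with the following property. For all $k,N\geq2$ there are a real number $n\geq k^2$ and a web $w$ in $W$ over $[N]$, of height $k$ and step at most $n/k$, such that:
\begin{enumerate}
\item $d(w_{\xi\eta}(i),w_{\xi'\eta'}(i))\geq\mu mn/k$ if the visible letters differ in $m$ positions;
\item for all $\xi,\eta$, some geodesic $\gamma_{\xi\eta}$ from $w_{\xi\eta}(0)$ to $w_{\xi\eta}(k)$ has length at least $n-n/k$ and passes within $n/k$ of each $w_{\xi\eta}(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta\geq2$ bound the degree of $W$, and choose $\mu_0>0$ with $\Delta^{\mu_0}\leq\sqrt2$. Fix $K$ and $M$, and take a faithful web of height $K$ over $2^r$ letters. For each of the $2K$ positions of $(\xi,\eta)$ and each element of $[M]$, choose a letter independently and uniformly at random. Applying $f$ gives a web $w'$ over $[M]$ of step at most $Lr$, where $L$ depends only on $f$ and its domain.

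Consider two vertices of the random web at the same level, before applying $f$, whose visible letters in $[M]$ differ in $m\geq1$ positions. Given the first, the second is uniformly distributed among $2^{mr}$ vertices. So their images are within $\mu_0mr$ with probability $O(2^{-mr/2})$. For large $r$ we can therefore choose $w'$ so that all such distances exceed $\mu_0mr$.

Now choose $0<\varepsilon\leq1$ with $4\varepsilon/\mu_0\leq3^{-k}/k$, and take $J=\lceil L/\varepsilon\rceil$ and $K=k^J$. For fixed $(\xi,\eta)$ and $0\leq j\leq J$ put
\[\lambda_j=\max_l\ \frac{d\big(w'_{\xi\eta}(lk^j),\,w'_{\xi\eta}((l+1)k^j)\big)}{k^jr}.\]
These numbers are nonincreasing and lie in $[0,L]$, so $\lambda_{j+1}\geq\lambda_j-\varepsilon$ for some $j$. Colour $(\xi,\eta)$ by this $j$, by an interval of length $k^{j+1}$ realizing $\lambda_{j+1}$, and by the least multiple $\lambda$ of $\varepsilon$ with $\lambda\geq\lambda_j$. The number of colours is independent of $M$ and $r$. If $M$ is large, Ramsey's theorem gives $N$-element subsets of $[M]$, one for each of the $2K$ positions, whose product is monochromatic.

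Fix letters from these subsets outside the common interval, and divide the interval into $k$ blocks of length $k^j$. On each block, let $l\in[N]$ stand for the $l$-th element of the subset at every position. The ends of the blocks give a web $w$ of height $k$ over $[N]$. Put $R=k^jr$ and $n=\lambda kR$. The step is at most $\lambda R=n/k$, and the distances in (1) are at least $\mu_0mR$. So (1) holds with $\mu=\mu_0/(L+1)$. Two vertices with a common predecessor show that $\lambda\geq\mu_0/2$. Hence $n\geq k^2$ for large $r$, and
\[d(w_{\xi\eta}(0),w_{\xi\eta}(k))\geq(\lambda-2\varepsilon)kR\geq n-3^{-k}n/k.\]

Finally, call $e=\sum d(x_{i-1},x_i)-d(x_0,x_k)$ the excess of a sequence $x_0,\dots,x_k$. By Lemma~\ref{lem:triangle}, $x_1$ is within $e$ of some $x_1'\in I(x_0,x_k)$. The sequence $x'_1,x_2,\dots,x_k$ has excess at most $3e$. By induction, some geodesic from $x_0$ to $x_k$ passes within $3^ke$ of each $x_i$. This proves (2).
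\end{proof}

\section{Limits of webs}\label{sec:limit}

Throughout this section we suppose that $W$ contains the webs of Lemma~\ref{lem:web}. For each $k$ take one, with $N$ very large in terms of $k$.

\subsection*{Fillings}
For $\alpha=(\xi,\eta)$, the initial vertex $p_\alpha$ of $\gamma_\alpha$ depends only on $\eta$, and its terminal vertex $q_\alpha$ depends only on $\xi$. Let $v$ be one of the initial vertices. Fix a geodesic from $v$ to each initial and terminal vertex. These have length at most $2n$.

Apply Lemma~\ref{lem:triangle} to $v,p_\alpha,q_\alpha$ to get a geodesic $\sigma_\alpha$ and a triangle. Join $v$ to the apex by a geodesic. Continuing along a side of the triangle and then along $\sigma_\alpha$ gives second geodesics from $v$ to $p_\alpha$ and to $q_\alpha$. We obtain flat maps on four sets:
\begin{itemize}
\item a lens $D^1_\alpha$ with lower path $\gamma_\alpha$ and upper path $\sigma_\alpha$;
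\item the triangle $D^2_\alpha$, in a fixed orientation, with its base starting at the origin;
\item lenses $D^3_\alpha$ and $D^4_\alpha$ between the two geodesics from $v$ to $p_\alpha$ and from $v$ to $q_\alpha$.
\end{itemize}
Regard them as one map $\phi_\alpha:D_\alpha\to W$, where $D_\alpha$ lies in four disjoint copies of $\E$. The images of the unit triangles form a $2$-chain $Z_\alpha$. Its boundary is $\gamma_\alpha$ plus the two fixed geodesics.

\subsection*{Homogeneity}
Associate with each pair $(\alpha,\beta)$ the set
\[\big\{\big(x/n,\ x'/n,\ d(\phi_\alpha x,\phi_\beta x')/n\big):x\in D_\alpha,\ x'\in D_\beta\big\}.\]
These sets lie in a fixed compact space. So we can colour the pairs, with a number of colours depending only on $k$, so that sets of the same colour are at Hausdorff distance at most $1/k$. A pair is a $4k$-tuple in $[N]$. By Ramsey's theorem there is a set $Q\subset[N]$ of size $2k^{k+1}$ on which the colour depends only on the order pattern of the tuple.

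Consider the nonempty words of length at most $k$ over $\{0,\dots,k-1\}$. Give them increasing labels in $Q$, ordered by length and then lexicographically. Give them a second, larger set of labels in the same way, but reading words from the right. Encode $\xi,\eta\in\{0,\dots,k-1\}^k$ by replacing $\xi_l$ with the first label of $\xi_1\cdots\xi_l$, and $\eta_l$ with the second label of $\eta_l\cdots\eta_k$. The colour of an encoded pair then depends only on the first position where $\xi,\xi'$ differ, the last position where $\eta,\eta'$ differ, and which letter is larger at each. The codes of $\xi,\xi'$ differ exactly from that first position on, and those of $\eta,\eta'$ exactly up to that last position.

\subsection*{The limit}
From now on $\xi,\eta$ are finitely supported functions $(0,1)\to\{0,1,2,\dots\}$. For large $k$ they determine words as above: for $t$ in the support, put the value at $t$ in position $\lceil tk\rceil$, and put $0$ elsewhere. We say that $\xi\neq\xi'$ \emph{split} at the least point where they differ, and that $\eta\neq\eta'$ \emph{split} at the greatest point where they differ. The \emph{type} of $((\xi,\eta),(\xi',\eta'))$ records, in each coordinate, either equality, or the splitting point and which value is larger there.

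Fix a nonprincipal ultrafilter on the values of $k$. All limits and asymptotic statements are along it. Let $Y$ be the ultralimit of $(W,d/n,v)$. The rescaled sets $D_\alpha$ and the maps $\phi_\alpha$ converge, and we keep the same letters for their limits. By the choice of colours:
\begin{enumerate}
\item[(H)] The compact set $D=D_\alpha=D^1\sqcup\dots\sqcup D^4$ is independent of $\alpha$, and $d(\phi_\alpha x,\phi_\beta x')$ depends only on $x$, $x'$ and the type of $(\alpha,\beta)$.
\end{enumerate}
By Lemmas~\ref{lem:isom} and~\ref{lem:lens}, $\phi_\alpha$ is $3$-bi-Lipschitz on each $D^i$. The boundary paths converge uniformly, so lattice points approximating a compact subset of $\Int D^i$ are eventually deep. We have $D^1=\{0\leq t\leq1,\ g(t)\leq y\leq g'(t)\}$ for $\frac12$-Lipschitz functions $g,g'$. The geodesic $\gamma_\alpha(t)=\phi_\alpha(t,g(t))$ is the limit of $w_\alpha(\lfloor tk\rfloor)$. Lemma~\ref{lem:web} and the encoding give:
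\begin{enumerate}
\item[(B)] If $\xi,\xi'$ split at $a$, then $\gamma_{\xi\eta}(t)=\gamma_{\xi'\eta}(t)$ exactly when $t\leq a$. If $\eta,\eta'$ split at $b$, then $\gamma_{\xi\eta}(t)=\gamma_{\xi\eta'}(t)$ exactly when $t\geq b$.
\end{enumerate}

\begin{lem}\label{lem:coincide}
If $\phi_\alpha x=\phi_\beta x'$, then $\phi_\alpha x=\phi_\alpha x'=\phi_\beta x$.
\end{lem}
\begin{proof}
Choose $\alpha_1,\alpha_2,\alpha_3$ so that $(\alpha_i,\alpha_j)$ has the type of $(\alpha,\beta)$ whenever $i<j$. By (H), $\phi_{\alpha_2}x=\phi_{\alpha_3}x'=\phi_{\alpha_1}x=\phi_{\alpha_2}x'$. By (H) again, $\phi_\delta x=\phi_\delta x'$ for every index $\delta$.
\end{proof}

\begin{lem}\label{lem:sheet}
There are $\Omega\in\{D^1,D^2\}$, a path $c:[0,1]\to\partial\Omega$ with $\phi_\alpha c=\gamma_\alpha$ for all $\alpha$, and an open disc $U$ centred on $c((0,1))$, such that:
\begin{enumerate}
\item In a suitable Euclidean frame, $c$ runs from left to right as a Lipschitz graph inclined at most $\frac\pi6$ to the horizontal, and $U\cap\Omega$ is the part of $U$ on or above $c$.
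\item If $x\in U\cap\Int\Omega$ and $x'\in D-\{x\}$, then $\phi_\alpha x\neq\phi_\alpha x'$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that $\gamma_\alpha(t)\notin\phi_\alpha(D^3\cup D^4)$ for $0<t<1$. Suppose $\gamma_\alpha(t)=\phi_\alpha(x)$ with $x\in D^3$. By (H) this holds for every $\alpha$. Take three indices with the same $\eta$, whose first coordinates split pairwise at some $a<t$. By (H) and (B), the three images of $x$ are pairwise at the same positive distance. At stage $k$ the three lenses map into one interval $I(v,p)$, and we can approximate $x$ in the same column of each. This contradicts Lemma~\ref{lem:layer}. The argument for $D^4$ is symmetric.

By (H) it suffices to treat one $\alpha$. Let $h$ be the rescaled limit of $d(v,I(p_\alpha,q_\alpha))$. Points of $\phi_\alpha(D^1)$ are at distance at least $h$ from $v$. The base of $D^2$ maps into $\sigma_\alpha$, and the rest of $D^2$ maps to points at distance less than $h$ from $v$.

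If $g(t)<g'(t)$ for some $t$, then $\gamma_\alpha(t)$ is not on $\sigma_\alpha$, and so is not in $\phi_\alpha(D^2\cup D^3\cup D^4)$. Take $\Omega=D^1$, let $c$ be its lower path, and let $U$ be a small disc about $c(t)$.

Otherwise $\gamma_\alpha=\sigma_\alpha$. The descending and ascending parts of $\sigma_\alpha$ lie in $\phi_\alpha(D^3\cup D^4)$, so by the claim they have length zero. Take $\Omega=D^2$, let $c$ be its base, and let $U$ be a small disc about $c(\frac12)$.
\end{proof}

\begin{defn}[Agreement sets]
For $\xi,\xi'$ splitting at $a$, and $\eta,\eta'$ splitting at $b$, put
\[A_a=\{x\in\Omega:\phi_{\xi\eta}x=\phi_{\xi'\eta}x\},\qquad B_b=\{x\in\Omega:\phi_{\xi\eta}x=\phi_{\xi\eta'}x\}.\]
By (H), these closed sets depend only on $a$ and on $b$ respectively.
\end{defn}

By (B) we have
\begin{equation}\label{eq:boundary}
c(t)\in A_a\iff t\leq a,\qquad c(t)\in B_b\iff t\geq b.
\end{equation}
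If $a<b$ then $B_b\subset B_a$, since two functions $\eta,\eta'$ that split at $a$ both split from some third function at $b$. Also, if $x\in\Omega$ and $\phi_{\xi\eta}x=\phi_{\xi'\eta'}x$, where $\eta,\eta'$ split at $b$, then $x\in B_b$ even when $\xi\neq\xi'$. Indeed, by (H) we may assume there is $\eta''$ that splits from $\eta'$ at $b$ and can replace $\eta'$ without changing the type. Then $\phi_{\xi'\eta'}x=\phi_{\xi\eta}x=\phi_{\xi'\eta''}x$.

\begin{lem}\label{lem:cover}
Let $a<b$ and $x\in U\cap\Int\Omega$. If $|x-c(a)|>6(b-a)$, then $x\in A_a\cup B_b$. Consequently $U\cap\Omega\subset A_a\cup B_a$ for every $a$.
\end{lem}
\begin{proof}
Let $\xi^1,\xi^2$ split at $a$ and $\eta^1,\eta^2$ at $b$. Abbreviate $(\xi^i,\eta^j)$ to $ij$, and work at stage $k$. Each fixed geodesic occurs twice in the boundary of $\sum Z_{ij}$, so this boundary is $\sum\gamma_{ij}$.

The paths $\gamma_{1j},\gamma_{2j}$ start together and stay $o(n)$-close until time $an$. The paths $\gamma_{i1},\gamma_{i2}$ end together and are $o(n)$-close after time $bn$. Joining corresponding vertices by short paths expresses $\sum\gamma_{ij}$ as a sum of loops of length $o(n)$ and one loop of length $4(b-a)n+o(n)$. By (S2), we can fill the short loops within $o(n)$ of $\bigcup\gamma_{ij}$, and the long one within $2(b-a)n+o(n)$ of $\gamma_{11}(\lfloor an\rfloor)$. Adding these fillings to $\sum Z_{ij}$ gives a $2$-cycle.

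Let $u$ be the image under $\phi_{11}$ of a lattice point approximating $x$. By Lemmas~\ref{lem:sheet}(2) and~\ref{lem:isom}, the triangles of $Z_{11}$ at $u$ are just those of its wheel, and $u$ is not within $o(n)$ of $\gamma_{11}$. It also misses the filling of the long loop, because $d(\phi_{11}x,\gamma_{11}(a))>2(b-a)$ in $Y$. By Lemma~\ref{lem:wheel}(3), $u$ is therefore within $o(n)$ of the image of some $\phi_{ij}$ with $ij\neq11$. In the limit, Lemma~\ref{lem:coincide} gives $\phi_{11}x=\phi_{ij}x$. So $x\in A_a\cup B_b$.

For the last assertion, let $b$ decrease to $a$, use $B_b\subset B_a$, and take closures.
\end{proof}

\begin{lem}\label{lem:closed}
Let $F$ be one of the sets $A_a,B_b$. If $x,y\in F$ and $[x,y]\subset\Int\Omega$, then $[x,y]\subset F$.
\end{lem}
\begin{proof}
Let $F$ be the agreement set of $\phi_\alpha$ and $\phi_\beta$, and let $z\in[x,y]$. By Lemma~\ref{lem:isom} applied to $\phi_\beta$, the distances from $\phi_\beta z$ to $\phi_\alpha x$ and $\phi_\alpha y$ sum to $|x-y|$. Lemma~\ref{lem:convex}, with $e=o(n)$, gives $\phi_\beta z=\phi_\alpha z'$ for some $z'$. So $z\in F$ by Lemma~\ref{lem:coincide}.
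\end{proof}

\begin{defn}[Lattice polygon and sector]
A \emph{lattice polygon} is a possibly degenerate intersection of finitely many closed half-planes bounded by lattice lines. The three lattice lines through a point divide $\E$ into six closed \emph{sectors}.
\end{defn}

A closed set $F$ that contains $[x,y]$ whenever it contains $x$ and $y$ is a lattice polygon. Indeed, $F$ is convex. If its interior is empty, it lies in a lattice line. Otherwise it is the intersection of its tangent half-planes at smooth boundary points. Each of these contains every sector at that point whose interior it meets, and so is bounded by a lattice line.

Thus each $A_a$ and $B_b$ coincides with a lattice polygon near any point of $\Int\Omega$. Call the vertices of these local polygons \emph{singular points} of the set. There are countably many. Near any other of its points in $\Int\Omega$, the set coincides with the plane, a half-plane or a line.

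\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:branching}
There is no regular map from a doubly branching graph to a group with a finite C(6) presentation.
\end{thm}
\begin{proof}
Suppose there is one. Sending each $0$-cell of $X$ to a cell containing it is Lipschitz and has bounded fibres. So Lemma~\ref{lem:web} applies, and we have the structure of Section~\ref{sec:limit}. We will find a point where the boundaries of some $A_a$ and $B_b$ cross.

The sets $A_s,B_s$ with $s$ rational have countably many singular points in all. Each is joined to at most six points of $\partial\Omega$ by segments of lattice lines through $\Int\Omega$. Choose $a\in(0,1)$ so that $c(a)$ lies in $U$ and is none of these countably many points. We work in a small neighbourhood of $c(a)$ inside $U$.

By Lemma~\ref{lem:sheet}(1), $\Omega$ contains a small equilateral triangle $T$ forming the tip of a sector at $c(a)$. By Lemma~\ref{lem:closed}, the closures of $A_a\cap\Int T$ and $B_a\cap\Int T$ are lattice polygons. By Lemma~\ref{lem:cover} they cover $T$. Hence one of them contains a neighbourhood of $c(a)$ in $T$. We assume that it is the first. The other case is the mirror image, with the roles of $A$ and $B$ exchanged.

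Going clockwise from the downward direction, let $S$ be the last sector at $c(a)$ whose tip lies in $A_a$, and let $S'$ be the next sector. Let $\rho\subset A_a$ be a short initial segment of the ray $S\cap S'$. Since $c$ is a graph lying weakly below the tip of $S$, Lemma~\ref{lem:sheet}(1) shows that the only nearby points of $\partial\Omega$ that can lie in $S'$ are the points $c(t)$ with $t\geq a$. By \eqref{eq:boundary}, near $c(a)$ we thus have
\begin{equation}\label{eq:touch}
A_a\cap S'\cap\partial\Omega=\{c(a)\}.
\end{equation}
In particular, $\rho-\{c(a)\}\subset\Int\Omega$.

We claim that near each point $x$ of $\rho$ other than its ends, $A_a$ is exactly the half-plane on the side of $S$. Otherwise there are points $z\in A_a\cap\Int S'$ arbitrarily near $x$. Choose $y\in\rho$ strictly between $c(a)$ and $x$, and then choose $z$ so near $x$ that $[y,z]\subset S'\cap\Int\Omega$. Slide $y$ towards $c(a)$. By Lemma~\ref{lem:closed}, the growing parallelogram $[y,z]$ stays in $A_a$ up to and including the first time it meets $\partial\Omega$. By \eqref{eq:touch}, this happens only when $y=c(a)$. Then $A_a$ contains the tip of $S'$, contrary to the choice of $S$. This proves the claim.

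Let $x$ be the midpoint of $\rho$, and choose a rational $b>a$ very near $a$. By the claim and Lemma~\ref{lem:cover}, all points of $\Int S'$ near $x$ lie in $B_b$. So $B_b$ contains a neighbourhood of $x$ in $\rho$, while $c(a)\notin B_b$ by \eqref{eq:boundary}. By Lemma~\ref{lem:closed}, $B_b\cap\rho$ is a nondegenerate segment. Let $m$ be its end nearest to $c(a)$. By the choice of $a$, the point $m$ is not singular for $B_b$. Hence near $m$, the set $B_b$ is a half-plane bounded by a lattice line transverse to $\rho$.

We can therefore choose lattice coordinates $(x,y)$ centred at $m$ in which, near $m$,
\[A_a=\{x\leq0\},\qquad B_b=\{y\leq0\}.\]
Let $\xi^1,\xi^2$ split at $a$ and $\eta^1,\eta^2$ at $b$. Restrict the four maps $\phi_{\xi^i\eta^j}$ of stage $k$ to a box about a lattice point approximating $m$. For a small fixed $\delta>0$, they satisfy condition (1) of Main Lemma~\ref{lem:cross} with $N=\lfloor\delta n\rfloor$ and some $e=o(n)$. The two distances in condition (2) are at least a positive multiple of $n$. This contradicts the Main Lemma.
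\end{proof}

\begin{lem}\label{lem:lift}
Let $\Gamma$ be a connected graph that becomes simply connected when all loops up to some fixed length are filled. If $\Gamma$ has a regular map to a group with a C(6) presentation, then it has one to a group with a finite C(6) presentation.
\end{lem}
\begin{proof}
Let $f:\Gamma\to G$ be regular. Orient the edges, and label the edge from $x$ to $y$ by a word representing $f(x)^{-1}f(y)$, using finitely many words. The filled loops read finitely many words, all trivial in $G$. Choose a finite subpresentation that contains the letters used and in which these words are trivial. It is C(6); let $G_0$ be its group. Reading labels from a base vertex $x_0$ defines a map $f_0:\Gamma\to G_0$, and $f_0(x)$ projects to $f(x_0)^{-1}f(x)$. Its fibres lie in those of $f$, so it is regular.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (2) follows from Lemma~\ref{lem:examples} and Theorem~\ref{thm:branching}. For (1), a regular map $H_1\times H_2\to G$ restricts to a regular map on the doubly branching graph $T_1\times T_2$ of Lemma~\ref{lem:examples}. This graph becomes simply connected when its squares are filled. So Lemma~\ref{lem:lift} yields a contradiction with Theorem~\ref{thm:branching}.
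\end{proof}

\begin{cor}\label{cor:more}
Let $G$ have a C(6) presentation. There is no regular map $H\to G$ in either of the following cases.
\begin{enumerate}
\item $H$ is a finitely generated metabelian group that is not virtually nilpotent, and either $H$ is finitely presented or the presentation of $G$ is finite.
\item $H$ acts properly and cocompactly on a thick, locally finite Euclidean building of rank at least $2$ with cocompact affine Weyl group.
\end{enumerate}
\end{cor}
\begin{proof}
Gournay and Le Coz show that $\Z_2\wr\Z$ has an injective Lipschitz map to every finitely generated metabelian group that is not virtually nilpotent \cite{GL24}. Such a group is therefore doubly branching, and (1) follows from Theorem~\ref{thm:branching} and Lemma~\ref{lem:lift}. Bensaid and Nguyen show that a building as in (2), of rank $r$, contains a bi-Lipschitz copy of a product of $r$ trees that are $3$-regular \cite{BN24}. This gives a regular map $F_2\times F_2\to H$, so (2) follows from the Main Theorem.
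\end{proof}

\end{document}
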